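# The Khavinson problem for every $L^p$, and the sharp Schwarz–Pick lemma for harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Khavinson problem of Kresin and Maz'ya in the ball and the half-space of $\mathbb R^n$, $n\ge3$, for all $1\le p\le\infty$. For harmonic functions with $L^p$ boundary values, the sharp pointwise bound for the gradient equals that for the normal derivative. A stronger principle, in which the value $u(x)$ is also prescribed, holds at every point if and only if $p\ge 2(n-1)/(n-2)$. As a consequence we find the exact bound for $|\nabla u(x)|$ in terms of $x$ and $u(x)$ when $|u|<1$. The main tool is a decomposition of the planar projections of harmonic measure, after an inversion, into uniform measures on circles. It also applies to the fractional Laplacian.

## 1. Introduction

Throughout, $n\ge3$ and
$$\lambda=\frac{n-2}{2},\qquad \kappa=\frac{n-2}{n},\qquad p_*=\frac{2(n-1)}{n-2},\qquad c_n=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n-1)/2)}.$$
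Let $\Omega$ be the unit ball $\mathbb B^n$ or the half-space $\{x_n>0\}$. To $x\in\Omega$ we attach numbers $\rho,d$ and an outward normal direction $e$:

- in the ball, $\rho=|x|$, $d=1-|x|^2$ and $e=x/|x|$ (any unit vector if $x=0$);
- in the half-space, $\rho=1$, $d=2x_n$ and $e=-e_n$.

Let $\sigma$ be normalized surface measure on $\mathbb S^{n-1}$, and let $m$ be surface measure on $\partial\Omega$ divided by $|\mathbb S^{n-1}|$. In both cases the Poisson kernel with respect to $m$ is $P(x,\zeta)=d\,|x-\zeta|^{-n}$.

Let $h^p$ be the space of Poisson integrals $u=P[f]$ with $f\in L^p(m)$, normed by $\|u\|_p=\|f\|_p$. Let $q$ be the exponent conjugate to $p$. For a unit vector $\ell$ we always write $t=\langle\ell,e\rangle$. Denote by $C_p(x,\ell)$ and $C_p(x)=\max_\ell C_p(x,\ell)$ the best constants in
$$|\partial_\ell u(x)|\le C_p(x,\ell)\|u\|_p,\qquad |\nabla u(x)|\le C_p(x)\|u\|_p .$$
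The *Khavinson problem* asks whether $C_p(x)=C_p(x,e)$.

### Previous results

Khavinson [8] computed $C_\infty(x,e)$ in $\mathbb B^3$ and conjectured that it equals $C_\infty(x)$. Kresin and Maz'ya studied the problem for general $n$ and $p$. They solved it in the half-space for $p=1,2,\infty$ [9] and in the ball for $p=1,2$ [10]. The case $p=\infty$ in the ball was proved by Marković near the boundary [13], by Kalaj for $n=4$ [4], by Melentijević for $n=3$ [14], and by Liu for all $n$ [11].

To my knowledge no other exponent had been settled for $n\ge3$. The answer for these three exponents does not predict the others. A tangential direction is extremal in the disc for $2<p<\infty$ [5], and for hyperbolic harmonic functions when $n<p<\infty$ [2, 6].

A Schwarz–Pick lemma should also use the value $u(x)$. For $|u|<1$, Liu [12] conjectured an inequality of the form
$$|\nabla u(x)|\le K_n\frac{1-u(x)^2}{1-|x|^2}.\tag{1}$$
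Khalfallah, Purtić and Mateljević [7] disproved it for his proposed constant. They proved $|\nabla u|\le\frac n2(1-u^2)/(1-|x|)$ and asked whether (1) holds with $K_n=n/2$. The exact bound with $u(x)$ prescribed was known at $x=0$ (see [7]), and Burgeth [1] treated the radial derivative at other points. For $n=3$, the paper [7] records the explicit radial bound and states (1) with $K_3=2$.

### New results

**Theorem 1.** *For all $1\le p\le\infty$ and $x\in\Omega$ we have $C_p(x)=C_p(x,e)$. For $p>1$,*
$$C_p(x)=\frac{n}{d^{1+(n-1)/p}}\left(c_n\int_{-1}^1|y+\kappa\rho|^q(1+\rho^2+2\rho y)^{\frac{nq}2-n+1}(1-y^2)^{\frac{n-3}2}dy\right)^{1/q},$$
*and $C_1(x)=n(1+\kappa\rho)(1+\rho)^nd^{-n}$. If $p>1$ and $\rho>0$, then $C_p(x,\ell)$ is a strictly increasing function of $|t|$.*

The next theorem concerns maps into $\mathbb R^k$, equipped with any norm.

**Theorem 2.**

(a) *Let $p_*\le p\le\infty$, let $u\in h^p$ be $\mathbb R^k$-valued, and fix $x$ and $\ell$. There are $u_\pm\in h^p$ with $u_\pm(x)=u(x)$, $\|u_\pm\|_p\le\|u\|_p$ and*
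$$\partial_\ell u(x)=\frac{1+t}2\,\partial_eu_+(x)-\frac{1-t}2\,\partial_eu_-(x).\tag{2}$$
*If $p=\infty$ and $u$ takes values in a closed convex set, then so do $u_\pm$. In particular, the sharp bounds for the operator norm of $Du(x)$ and for $|\partial_eu(x)|$ coincide for every prescribed value $u(x)$.*

(b) *The exponent $p_*$ is sharp. Let $1\le p<p_*$ and $\rho>0$, with $\rho$ sufficiently small if $p<2$. Then, for real-valued $u$,*
$$\sup\{|\partial_\ell u(x)|:\ \|u\|_p\le1,\ u(x)=0\}$$
*is strictly larger for $\ell\perp e$ than for $\ell=e$.*

To state the Schwarz–Pick lemma, consider the probability density
$$\psi_\rho(y)=c_n(1-y^2)^{\frac{n-3}2}(1+\rho^2+2\rho y)^{-\lambda},\qquad -1<y<1.$$
For $0\le a<1$ define $y_a$ by $\int_{y_a}^1\psi_\rho=(1-a)/2$, and put
$$J_n(\rho,a)=2n\int_{y_a}^1(y+\kappa\rho)\psi_\rho(y)\,dy.$$

**Theorem 3.** *If $u:\Omega\to(-1,1)$ is harmonic, then*
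$$d\,|\nabla u(x)|\le J_n(\rho,|u(x)|)\le\frac{n+(n-2)\rho}{2}\,\bigl(1-u(x)^2\bigr).\tag{3}$$
*For every $x$ and every value of $u(x)$, the first inequality is an equality for a function $\pm P[2\cdot\mathbf 1_E-1]$, where $E$ is the intersection of $\partial\Omega$ with a ball centred at $x$. The constant in the second inequality is best possible at every $x$. In $\mathbb B^3$ the first inequality reads*
$$|\nabla u(x)|\le\frac{3+|x|\,|u(x)|}{2}\cdot\frac{1-u(x)^2}{1-|x|^2}.\tag{4}$$

Thus the best constant in (1) is $K_n=n-1$, and the question of [7] has a negative answer. Section 6 extends the case $p=\infty$ of Theorem 2(a) to other kernels, including that of the fractional Laplacian.

The inversion in Section 2 is standard in this subject [13, 14]. The idea of seeking convexity in $t$ is Liu's [11]. The circle decomposition of Section 3 replaces his Gegenbauer expansions, and no earlier case of the Khavinson problem is used below.

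## 2. An inversion

Fix $x\in\Omega$. For $\zeta\in\partial\Omega$ put
$$w=d\,\frac{\zeta-x}{|\zeta-x|^2},\qquad \eta=w-\rho e.$$
The boundary has equation $|\zeta-x|^2+2\rho\langle\zeta-x,e\rangle=d$ in the ball, and $2\langle\zeta-x,e\rangle=d$ in the half-space. Substituting $\zeta-x=d\,w/|w|^2$ gives $|\eta|=1$ in both cases. So $\zeta\mapsto\eta$ is a conformal bijection onto $\mathbb S^{n-1}$, with one point omitted for the half-space. Its scale factor is $|w|^2/d$.

Since $\nabla d=-2\rho e$, we have $\nabla_x\log P=(nw-2\rho e)/d$. Therefore
$$P=d^{1-n}|w|^n,\qquad dm=d^{n-1}|w|^{2-2n}d\sigma(\eta),\qquad \partial_\ell P=\frac nd\,T_\ell P,\tag{5}$$
where
$$T_\ell(\eta)=\langle\eta,\ell\rangle+\kappa\rho t.$$
In particular, harmonic measure at $x$ becomes the probability measure
$$d\mu_\rho=|\eta+\rho e|^{2-n}d\sigma.$$

For $p>1$ put
$$s=\frac{nq}2-n+1,\qquad d\nu_s=|\eta+\rho e|^{2s}d\sigma.$$
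The exponents $p=\infty,\ p_*,\ 2$ correspond to $s=-\lambda,\ 0,\ 1$. By duality and (5),
$$C_p(x,\ell)=n\,d^{-1-(n-1)/p}I(t)^{1/q},\qquad I(t)=\int|T_\ell|^q\,d\nu_s.\tag{6}$$
The integral depends only on $t$, by rotational symmetry about $e$. It is even in $t$ because $T_{-\ell}=-T_\ell$. Its value at $t=1$ gives the formula in Theorem 1.

Finally, for $u=P[f]$ set $g=f\,|w|^{n-nq}$. Then (5) and $(q-1)p=q$ give
$$u(x)=\int g\,d\nu_s,\qquad \partial_\ell u(x)=\frac nd\int gT_\ell\,d\nu_s,\qquad \|u\|_p=d^{(n-1)/p}\|g\|_{L^p(\nu_s)}.\tag{7}$$
These formulas also hold for $p=\infty$, where $g=f$.

## 3. The circle decomposition and the range $p\ge p_*$

**Lemma 4.** *Let $0\le\rho\le1$, and let $\Pi$ be a two-dimensional subspace containing $e$. The orthogonal projection of $\mu_\rho$ onto $\Pi$ is the law of*
$$-\rho ze+r_\rho(z)\,\omega,\qquad r_\rho(z)=\sqrt{(1-z)(1-\rho^2z)},$$
*where $z$ has density $\lambda z^{\lambda-1}$ on $(0,1)$, and $\omega$ is independent of $z$ and uniform on the unit circle of $\Pi$.*

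*Proof.* Use coordinates $\xi=(\xi_1,\xi_2)$ on $\Pi$ with $e=(1,0)$. The projection of $\sigma$ has density $\frac\lambda\pi(1-|\xi|^2)^{\lambda-1}$ on the unit disc. Put
$$D=1+\rho^2+2\rho\xi_1=|\eta+\rho e|^2,\qquad z=\frac{1-|\xi|^2}{D}.$$
Then the projection of $\mu_\rho$ is $\frac\lambda\pi z^{\lambda-1}D^{-1}d\xi$.

Since $D-(1-|\xi|^2)=|\xi+\rho e|^2$, we have $0<z<1$ in the open disc, except at $-\rho e$. The equation $1-|\xi|^2=zD$ is equivalent to $|\xi+\rho ze|=r_\rho(z)$. Hence, up to null sets, the disc is parametrized bijectively by
$$\xi=(-\rho z+r\cos\theta,\ r\sin\theta),\qquad r=r_\rho(z),\quad 0<z<1,\quad 0\le\theta<2\pi.$$
The Jacobian is
$$rr'-\rho r\cos\theta=-\frac{1+\rho^2}2+\rho^2z-\rho(\xi_1+\rho z)=-\frac D2 .$$
So the projected measure is $\lambda z^{\lambda-1}dz\,d\theta/2\pi$. ∎

Let $(T_\ell)$ be any family of bounded functions on a finite measure space, indexed by unit vectors. We say that it has a *linear model* if there are bounded functions $A,B$ on a second finite measure space such that, for every $\ell$, the function $T_\ell$ has the same distribution as $A+tB$.

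**Lemma 5.** *If $-\lambda\le s\le0$, the family $(T_\ell)$ of Section 2 has a linear model with respect to $\nu_s$. One may take*
$$A=r_{\rho'}(z)\cos\theta,\qquad B=\kappa\rho-\rho'z\tag{8}$$
*under the measure $d\pi_s(\rho')\,\lambda z^{\lambda-1}dz\,d\theta/2\pi$, for a finite positive measure $\pi_s$ on $[0,\rho]$.*

*Proof.* It suffices to write $\nu_s=\int\mu_{\rho'}\,d\pi_s(\rho')$ and apply Lemma 4 to a plane containing $e$ and $\ell$.

If $s=-\lambda$, then $\nu_s=\mu_\rho$. If $s=0$ or $\rho=0$, then $\nu_s=\mu_0$. Otherwise put $Y=\langle\eta,e\rangle$ and $b=(1+\rho^2)/(2\rho)\ge1$, so that $|\eta+\rho e|^2=2\rho(b+Y)$. Since $-\lambda<s<0$,
$$(b+Y)^s=\text{const}\cdot\int_0^\infty(b+v+Y)^{-\lambda}v^{\lambda+s-1}dv,$$
with a positive constant. For each $v>0$ there is a unique $\rho'\in(0,\rho)$ with $b+v=(1+\rho'^2)/(2\rho')$. Then $(b+v+Y)^{-\lambda}\sigma=(2\rho')^\lambda\mu_{\rho'}$. This gives $\pi_s$, whose total mass equals that of $\nu_s$. ∎

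**Proof of Theorem 1 for $p\ge p_*$.** By (6) and Lemma 5, $I(t)=\int|A+tB|^q$. For $r>0$ the function
$$h\mapsto\int_0^{2\pi}|r\cos\theta+h|^q\,d\theta$$
is even and has positive derivative for $h>0$. In (8), $B$ does not depend on $\theta$, and $B\ne0$ almost everywhere if $\rho>0$. Hence $I$ is strictly increasing in $|t|$. If $\rho=0$, then $I$ is constant. ∎

For $p=\infty$ this argument uses only Lemma 4, so it is also a short proof of Liu's theorem.

**Lemma 6.** *Suppose that $(T_\ell)$ has a linear model with respect to a finite measure $\nu$. Fix $\ell$ and $g\in L^1(\nu;\mathbb R^k)$. There are functions $g_\pm$ such that:*

1. *$\int g_\pm\,d\nu=\int g\,d\nu$;*
2. *$\int\Psi(g_\pm)\,d\nu\le\int\Psi(g)\,d\nu$ for every convex $\Psi:\mathbb R^k\to[0,\infty)$;*
3. *$\displaystyle\int gT_\ell\,d\nu=\frac{1+t}2\int g_+T_e\,d\nu+\frac{1-t}2\int g_-T_{-e}\,d\nu$.*

*Proof.* Normalize both measures to be probabilities. Define successively
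$$G(T_\ell)=\mathbb E[g\mid T_\ell],\qquad \gamma=G(A+tB),$$
$$G_\pm(A\pm B)=\mathbb E[\gamma\mid A\pm B],\qquad g_\pm=G_\pm(T_{\pm e}).$$
Each step either takes a conditional expectation or preserves the distribution. This gives (1) and, by Jensen's inequality, (2). For (3),
$$\mathbb E[gT_\ell]=\mathbb E[\gamma\,(A+tB)]=\frac{1+t}2\,\mathbb E[\gamma\,(A+B)]+\frac{1-t}2\,\mathbb E[\gamma\,(A-B)],$$
and $\mathbb E[\gamma\,(A\pm B)]=\mathbb E[g_\pm T_{\pm e}]$. ∎

**Proof of Theorem 2(a).** Apply Lemmas 5 and 6 to the function $g$ in (7), and let $u_\pm$ correspond to $g_\pm$. Properties (1) and (3) of Lemma 6 give $u_\pm(x)=u(x)$ and the identity (2). For $p<\infty$, take $\Psi=|\cdot|^p$ to obtain the norm bounds.

For $p=\infty$, suppose that $u$ takes values in a closed convex set $K$. Then $g=f\in K$ almost everywhere, by Fatou's theorem. Taking $\Psi=\operatorname{dist}(\cdot,K)$ shows that $g_\pm\in K$ almost everywhere, so $u_\pm$ take values in $K$. When $K$ is a ball, this is the norm bound.

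Finally, (2) implies $|\partial_\ell u(x)|\le\max_\pm|\partial_eu_\pm(x)|$, which is the last assertion. ∎

## 4. The range $p<p_*$

In this range we use a spherical analogue of the Plackett–Price differentiation formula for Gaussian vectors. Choose coordinates with $\ell=e_1$ and $e=te_1+\sqrt{1-t^2}\,e_2$. Put
$$Y=\langle\eta,e\rangle=t\eta_1+\sqrt{1-t^2}\,\eta_2,\qquad R=1-\eta_1^2-\eta_2^2 .$$

**Lemma 7.** *Let $\Phi\in C^2(\mathbb R)$, $W\in C^2[-1,1]$ and $F(t,h)=\int\Phi(\eta_1+h)W(Y)\,d\sigma$. For $|t|<1$,*
$$F_{hh}=\int\Phi''W\,d\sigma,\qquad F_{th}=\frac1{n-2}\int\Phi''W'R\,d\sigma,\qquad F_{tt}=\frac1{n(n-2)}\int\Phi''W''R^2\,d\sigma,$$
*where $\Phi''$ is evaluated at $\eta_1+h$, and $W,W',W''$ at $Y$.*

*Proof.* On the disc $\eta_1^2+\eta_2^2<1$, consider the constant vector field $V=\partial_1-t(1-t^2)^{-1/2}\partial_2$. It satisfies
$$V\eta_1=1,\qquad VY=0,\qquad VR=-2\,\partial_tY.$$
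So $R^{\beta-1}\partial_tY=-V(R^\beta)/(2\beta)$ for $\beta>0$. Since $R^\beta$ vanishes on the boundary, integration by parts gives
$$\partial_t\iint\Phi\,W\,R^{\beta-1}d\eta_1d\eta_2=\frac1{2\beta}\iint\Phi'\,W'\,R^{\beta}\,d\eta_1d\eta_2 .$$
The projection of $\sigma$ has density $\frac\lambda\pi R^{\lambda-1}$. Apply the identity with $\beta=\lambda$, and then to $\Phi',W'$ with $\beta=\lambda+1$. Derivatives in $h$ are taken under the integral sign. ∎

**Proof of Theorem 1 for $1<p<p_*$.** Now $s>0$ and $q>1$. First let $\rho<1$, and take
$$W(y)=(1+\rho^2+2\rho y)^s,\qquad \Phi_\varepsilon(y)=(y^2+\varepsilon^2)^{q/2},\qquad 0<\varepsilon\le1.$$
Put $I_\varepsilon(t)=F(t,\kappa\rho t)$, with $\Phi=\Phi_\varepsilon$. As in Lemma 4, $z=R/|\eta+\rho e|^2$ lies in $[0,1]$. We have
$$RW'=2\rho sz\,W,\qquad R^2W''=4\rho^2s(s-1)z^2\,W.$$
Lemma 7 therefore gives
$$I_\varepsilon''(t)=\rho^2\int\Phi_\varepsilon''(T_\ell)\left[\kappa^2+\frac{4sz}{n}\Bigl(1+\frac{(s-1)z}{n-2}\Bigr)\right]W\,d\sigma.\tag{9}$$
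Since $s>0$, $0\le z\le1$ and $n\ge3$, the bracket is at least $\kappa^2$.

The set $\{|T_\ell|\ge1/4\}$ has $\sigma$-measure at least $\sigma\{\eta_1\ge1/4\}$. On this set $1/4\le|T_\ell|\le2$, so $\Phi''_\varepsilon(T_\ell)$ has a positive lower bound depending only on $q$. Also $\sigma\{|\eta+\rho e|<\delta\}\to0$ as $\delta\to0$, uniformly in $\rho$. Since $\Phi_\varepsilon''\ge0$ everywhere, (9) yields $I_\varepsilon''\ge2c\rho^2$ with $c=c(n,q)>0$.

Let $\varepsilon\to0$ and, for the half-space, $\rho\uparrow1$. By bounded convergence, $I(t)-c\rho^2t^2$ is convex on $[-1,1]$ for every $\rho\in[0,1]$. It is also even. Hence $I$ is strictly increasing in $|t|$ when $\rho>0$. If $\rho=0$, then $I$ is constant. ∎

**Proof of Theorem 1 for $p=1$.** By (5),
$$C_1(x,\ell)=n\,d^{-n}\max_\eta|T_\ell|\,|\eta+\rho e|^n\le n\,d^{-n}(1+\kappa\rho|t|)(1+\rho)^n.$$
Equality holds for $\ell=e$, at $\eta=e$. ∎

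**Proof of Theorem 2(b).** By the Hahn–Banach theorem, the supremum equals $\min_{c\in\mathbb R}\|\partial_\ell P-cP\|_{L^q(m)}$. For $p>1$ this is, up to a factor independent of $\ell$, the $q$-th root of $\min_hF(t,h)$, where now
$$F(t,h)=\int|\eta_1+h|^q\,W(Y)\,d\sigma,\qquad W(y)=(1+\rho^2+2\rho y)^s.$$
The function $F(0,\cdot)$ is even and convex, so its minimum is $F(0,0)$. We must find $h$ with $F(1,h)<F(0,0)$.

*Case $2\le p<p_*$.* Here $0<s\le1$, so $W''\le0$. By Lemma 7 and the approximation used above, $F(\cdot,0)$ is concave. It is also even, so $F(1,0)\le F(0,0)$. Since $W$ is strictly increasing,
$$F_h(1,0)=q\int|\eta_1|^{q-1}\operatorname{sgn}(\eta_1)\,W(\eta_1)\,d\sigma>0.$$
So any small negative $h$ works.

*Case $1<p<2$.* Here $q>2$. Put $M=\int|\eta_1|^qd\sigma$. Beta integrals give
$$\int|\eta_1|^{q-2}d\sigma=\frac{n+q-2}{q-1}M,\qquad \int|\eta_1|^{q+2}d\sigma=\frac{q+1}{n+q}M,\qquad \int|\eta_1|^q\eta_2^2\,d\sigma=\frac M{n+q}.$$
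Write $W(y)=(1+\rho^2)^s(1+\delta y)^s$ with $\delta=2\rho/(1+\rho^2)$. For $h=O(\delta)$, Taylor's formula gives
$$\frac{F(1,h)-F(0,0)}{(1+\rho^2)^s}=\frac{qM}2\left[(n+q-2)h^2+2s\delta h+\frac{s(s-1)}{n+q}\delta^2\right]+o(\delta^2).$$
At $h=-s\delta/(n+q-2)$ the bracket equals
$$s\delta^2\Bigl(\frac{s-1}{n+q}-\frac s{n+q-2}\Bigr)<0.$$

*Case $p=1$.* We compare the values of $\min_c\max_\eta|\langle\eta,\ell\rangle-c|\,|\eta+\rho e|^n$. For $\ell\perp e$, testing $\eta=\pm\ell$ shows that this is at least $(1+\rho^2)^{n/2}>1$.

For $\ell=e$, choose $c$ with $(1-c)(1+\rho)^n=(1+c)(1-\rho)^n$. If $2n\rho<(1-\rho)^2$, the logarithmic derivative of $|y-c|(1+\rho^2+2\rho y)^{n/2}$ has the sign of $y-c$ on $[-1,1]$. The maximum is therefore attained at $y=\pm1$, and equals
$$\frac{2}{(1+\rho)^{-n}+(1-\rho)^{-n}}<1.$$
This completes the proof. ∎

## 5. The Schwarz–Pick lemma

In this section expectations are taken with respect to $\mu_\rho$. The variable $Y=\langle\eta,e\rangle$ has density $\psi_\rho$. The variable $Z=T_e=Y+\kappa\rho$ has mean zero, by (7) with $u\equiv1$. Let $\varphi$ be the density of $Z$, extended by zero to $\mathbb R$.

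For $0<\tau<1$ put
$$\Lambda(\tau)=\max\{\mathbb E[gZ]:\ 0\le g\le1,\ \mathbb Eg=\tau\}.$$
For every real $h$ we have $gZ\le(Z-h)_++hg$, and hence
$$\Lambda(\tau)\le\mathbb E(Z-h)_++h\tau.\tag{10}$$
Equality holds when $\mu_\rho\{Z>h\}=\tau$, and then $g=\mathbf 1_{\{Z>h\}}$ is a maximizer. This is the spherical cap argument used by Burgeth [1]. In particular,
$$J_n(\rho,a)=2n\,\Lambda\Bigl(\frac{1-a}2\Bigr).$$

Theorem 2(a) reduces the problem to the two directions $\pm e$. The next lemma decides between them.

**Lemma 8.** *If $0<\tau\le1/2$, then $\Lambda(1-\tau)\le\Lambda(\tau)$.*

*Proof.* For $\rho=0$ equality holds by symmetry. Let $\rho>0$, $c=-\kappa\rho$ and $b=(1+\rho^2)/(2\rho)$. Then $\varphi(y)=\psi_\rho(c+y)$, and $\psi_\rho(y)$ is proportional to $(1-y^2)^{\lambda-1/2}(b+y)^{-\lambda}$. For $0<y<1+c$,
$$\log\frac{\varphi(y)}{\varphi(-y)}=2\sum_{j\text{ odd}}\frac{a_j}j\Bigl(\frac y{1+c}\Bigr)^j,$$
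where
$$a_j=\Bigl(\lambda-\frac12\Bigr)\Bigl[1-\Bigl(\frac{1+c}{1-c}\Bigr)^j\Bigr]-\lambda\Bigl(\frac{1+c}{b+c}\Bigr)^j.$$
Since $\lambda\ge1/2$, $-1<c<0$ and $b\ge1$, the sequence $a_j$ is nondecreasing. If no $a_j$ is positive, the series is nonpositive. Otherwise, let $j_0$ be the first odd index with $a_{j_0}>0$; the series divided by $y^{j_0}$ is then nondecreasing in $y$. Moreover, $\varphi(-y)=0$ for $y>1+c$.

So there is $y_0\ge0$ such that $\varphi(y)-\varphi(-y)$ is nonpositive on $(0,y_0)$ and nonnegative on $(y_0,\infty)$. Consider
$$H(h)=\mathbb E(Z-h)_+-\mathbb E(-Z-h)_+=\int_h^\infty(y-h)\bigl(\varphi(y)-\varphi(-y)\bigr)dy.$$
This function is nonnegative on $[y_0,\infty)$ and concave on $[0,y_0]$, and $H(0)=\mathbb EZ=0$. Thus $H\ge0$ on $[0,\infty)$.

Choose $h$ with $\mu_\rho\{Z>h\}=\tau$. If $h<0$, the maximizing set for $\Lambda(1-\tau)$ is obtained from $\{Z>h\}$ by adding points where $Z<0$, and the lemma follows.

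If $h\ge0$, let $N$ be the complement of the maximizing set for $\Lambda(1-\tau)$, so that $\mu_\rho(N)=\tau$. Since $\mathbb EZ=0$ and $H(h)\ge0$,
$$\Lambda(1-\tau)=\mathbb E[-Z\mathbf 1_N]\le\mathbb E(-Z-h)_++h\tau\le\mathbb E(Z-h)_++h\tau=\Lambda(\tau).$$
This proves the lemma. ∎

**Proof of Theorem 3.** *The first inequality.* Let $a=u(x)$, and let $f_\pm$ be the boundary data of the functions $u_\pm$ in Theorem 2(a). The functions $(1+f_+)/2$ and $(1-f_-)/2$ take values in $[0,1]$, and their means are $(1+a)/2$ and $(1-a)/2$. By (2), (7), $\mathbb EZ=0$ and Lemma 8,
$$\frac d{2n}\,\partial_\ell u(x)\le\frac{1+t}2\Lambda\Bigl(\frac{1+a}2\Bigr)+\frac{1-t}2\Lambda\Bigl(\frac{1-a}2\Bigr)\le\Lambda\Bigl(\frac{1-|a|}2\Bigr).$$
This holds for every $\ell$, which proves the first inequality in (3).

Let $E=\{Y>y_{|a|}\}$ and $U=P[2\cdot\mathbf 1_E-1]$. Then $U(x)=-|a|$ and $d\,\partial_eU(x)=J_n(\rho,|a|)$. So one of $\pm U$ has value $a$ at $x$ and gives equality. Since $|\zeta-x|^2=d^2/(1+\rho^2+2\rho Y)$, the set $E$ has the stated form when $\rho>0$. At $x=0$ it is to be read as the limiting set, a spherical cap centred at $e$.

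*The second inequality.* We first check that $\psi_\rho$ is unimodal. This is clear for $\rho=0$. For $\rho>0$, the function $-\psi_\rho'$ has the sign of
$$(n-3)y(b+y)+\lambda(1-y^2).$$
On $(-1,1)$ this is positive if $n=3$. If $n\ge4$ it is increasing, since its derivative is $(n-3)b+(n-4)y>0$.

Let $L=1+\kappa\rho$, and let $Z'$ be uniform on $[-L,L]$. This interval contains the support of $Z$. We compare $Z$ and $Z'$ by the classical two-crossing argument. Either their laws coincide, or $\{\varphi>1/(2L)\}$ is a nondegenerate interval.

In the second case fix $h$, and let $l$ be the affine function that agrees with $(y-h)_+$ at the ends of that interval. By convexity,
$$\bigl((y-h)_+-l(y)\bigr)\Bigl(\varphi(y)-\frac1{2L}\Bigr)\le0\quad\text{on }[-L,L].$$
Since $\mathbb E\,l(Z)=\mathbb E\,l(Z')$, in both cases $\mathbb E(Z-h)_+\le\mathbb E(Z'-h)_+$.

Taking $h=L(1-2\tau)$ in (10) now gives $\Lambda(\tau)\le L\tau(1-\tau)$. With $\tau=(1-|a|)/2$, this is the second inequality in (3). Its constant is best possible because $\Lambda(\tau)/\tau\to\operatorname{ess\,sup}Z=L$ as $\tau\to0$.

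*Dimension three.* Substitute $y=v+\rho(v^2-1)/2$ with $-1<v<1$. Then $1+\rho^2+2\rho y=(1+\rho v)^2$ and $\psi_\rho(y)\,dy=dv/2$. Hence, for $0\le a<1$,
$$J_3(\rho,a)=\int_a^1\Bigl(3v+\frac\rho2(3v^2-1)\Bigr)dv=\frac{(3+\rho a)(1-a^2)}2,$$
which gives (4). ∎

## 6. The fractional Laplacian and other kernels

For $0<\alpha<1$, the solution of $(-\Delta)^\alpha u=0$ in $\mathbb B^n$ with bounded exterior data $f$ is given by M. Riesz's formula
$$u(x)=\int_{|y|>1}P_\alpha(x,y)f(y)\,dy,\qquad P_\alpha(x,y)=c_{n,\alpha}\Bigl(\frac{1-|x|^2}{|y|^2-1}\Bigr)^\alpha|x-y|^{-n}.$$

**Theorem 9.** *Let $u$ be the integral of bounded data $f$, with values in a closed convex set $K\subset\mathbb R^k$, against one of the following kernels:*

(i) *$P_\alpha$, with $0<\alpha<1$;*

(ii) *$d^\gamma|x-\zeta|^{-\beta}$ on $\Omega\times\partial\Omega$, with $\gamma\in\mathbb R$ and $n\le\beta\le2n-2$.*

*For every $x$ and $\ell$ there are $u_\pm$ of the same form, with data in $K$, such that $u_\pm(x)=u(x)$ and (2) holds. In particular, for real data with $|f|\le1$, the sharp bounds for $|\nabla u(x)|$ and $|\partial_eu(x)|$ coincide, whether or not $u(x)$ is prescribed.*

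*Proof.* The kernel at $x$ defines a finite measure. By Lemma 6, it suffices to find a linear model for the logarithmic derivatives of the kernel with respect to this measure.

In case (ii), the inversion of Section 2 turns the measure into a multiple of $\nu_s$, with $s=\beta/2-n+1\in[-\lambda,0]$. The logarithmic derivative in the direction $\ell$ is
$$\frac{\beta\langle\eta,\ell\rangle+(\beta-2\gamma)\rho t}{d}.$$
This is a multiple of $T_\ell$ plus a multiple of $t$, so Lemma 5 gives a linear model.

In case (i), we write the kernel as a superposition of classical Poisson kernels, as in [3]. In polar coordinates $y=r\zeta$ with $r>1$,
$$P_\alpha(x,y)\,dy=a(\rho,r)\,P(x/r,\zeta)\,d\sigma(\zeta)\,dr,\qquad a(\rho,r)=\text{const}\cdot\frac{r(1-\rho^2)^\alpha}{(r^2-1)^\alpha(r^2-\rho^2)}.$$
Therefore
$$\partial_\ell\log P_\alpha(x,y)=t\,\partial_\rho\log a(\rho,r)+\frac1r(\partial_\ell\log P)(x/r,\zeta).$$
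Given $r$, the point $\zeta$ is distributed according to harmonic measure at $x/r$, and the normal direction at $x/r$ is again $e$. By (5) and Lemma 4, the right side has the conditional law of $A_r+tB_r$, where $A_r$ and $B_r$ do not depend on $\ell$. These are measurable functions of $(r,z,\theta)$, and they are uniformly bounded because $\rho/r\le\rho<1$. Integrating over $r$ gives the linear model. ∎

## References

1. B. Burgeth, *Schwarz lemma type inequalities for harmonic functions in the ball*, in: Classical and Modern Potential Theory and Applications, Kluwer, 1994.
2. J. Chen, D. Kalaj, P. Melentijević, *Khavinson problem for hyperbolic harmonic mappings in Hardy space*, arXiv:2009.09548.
3. S. Dipierro, G. Giacomin, E. Valdinoci, *The fractional Malmheden theorem*, arXiv:2203.06923.
4. D. Kalaj, *A proof of Khavinson's conjecture in $\mathbf R^4$*, arXiv:1601.03347.
5. D. Kalaj, M. Marković, *Optimal estimates for the gradient of harmonic functions in the unit disk*, arXiv:1012.3153.
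6. A. Khalfallah, F. Haggui, M. Mateljević, *Khavinson conjecture for hyperbolic harmonic functions on the unit ball*, arXiv:2103.00638.
7. A. Khalfallah, B. Purtić, M. Mateljević, *Schwarz–Pick lemma for harmonic and hyperbolic harmonic functions*, arXiv:2111.02618.
8. D. Khavinson, *An extremal problem for harmonic functions in the ball*, Canad. Math. Bull. 35 (1992), 218–220.
9. G. Kresin, V. Maz'ya, *Optimal estimates for the gradient of harmonic functions in the multidimensional half-space*, Discrete Contin. Dyn. Syst. 28 (2010), 425–440.
10. G. Kresin, V. Maz'ya, *Sharp pointwise estimates for directional derivatives of harmonic functions in a multidimensional ball*, J. Math. Sci. 169 (2010), 167–187.
11. C. Liu, *A proof of the generalized Khavinson conjecture*, arXiv:1909.00635.
12. C. Liu, *Schwarz–Pick lemma for harmonic functions*, arXiv:2004.08894.
13. M. Marković, *Solution to the Khavinson problem near the boundary of the unit ball*, arXiv:1508.00125.
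14. P. Melentijević, *A proof of the Khavinson conjecture in $\mathbb R^3$*, arXiv:1903.04564.
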